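# The Graph of the Traveling Salesman Polytope Has Degree $(\Theta(n/\ln n))^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makkeh, Pourmoradnasseri and Theis proved that the graph of the pedigree polytope is asymptotically almost complete. They asked whether the same holds for the Symmetric Traveling Salesman Problem (TSP) polytope.

We show that it does not, and we determine the vertex degree of the TSP polytope for $n$ cities up to an exponential factor: it is $(\Theta(n/\ln n))^n$. This is also the size of the smallest exact local-search neighborhood for the TSP.

## 1 Introduction

The TSP polytope is the convex hull of the incidence vectors of the $(n-1)!/2$ *tours*, the Hamilton cycles of $K_n$. Its graph is vertex transitive. We write $d_n$ for the degree.

In polyhedral combinatorics, much of the interest in this graph comes from its small diameter. Grötschel and Padberg [6] conjectured the value 2, and Rispoli and Cosares [13] proved a bound of 4.

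In local search, the degree matters in its own right. A neighborhood is *exact* if, for every cost function, every local optimum is a global one. The smallest exact neighborhood of a tour consists of its neighbors on the polytope [11, Chapter 19]. Savage, Weiner and Bagchi [15] showed that it contains at least $n^{n/2-o(n)}$ tours, about the square root of the total. We know of no earlier lower bound with a larger exponent.

Counting neighbors is difficult because non-adjacency is NP-complete (Papadimitriou [10]). A useful sufficient condition is due to Rao [12]; see also [9]. It says that tours $A,B$ are non-adjacent if the multigraph $A+B$ has a *second decomposition*, meaning $A+B=A'+B'$ for tours $A',B'\notin\{A,B\}$. By Thomason's parity theorem [18], this happens whenever $A$ and $B$ are edge-disjoint. That excludes only a constant fraction of the tours.

The graph of the TSP polytope is a spanning subgraph of the graph of Arthanari's pedigree polytope [2]. Makkeh, Pourmoradnasseri and Theis [7] proved that the latter has minimum degree $(1-o(1))(n-1)!/2$, and asked whether $d_n$ could be as large.

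Fix a tour $A$, and let $u_n$ be the number of tours $B$ for which $A+B$ has no second decomposition. Rao's condition gives $d_n\le u_n$. We prove the following.

**Theorem 1.** *There is a constant $C$ such that, for all large $n$,*
$$\Bigl(\frac{n}{120\ln n}\Bigr)^n\;\le\; d_n\;\le\; u_n\;\le\;\Bigl(\frac{Cn}{\ln n}\Bigr)^n .$$

Thus every exact neighborhood has $(n!)^{1-o(1)}$ elements. Nevertheless, two random tours are adjacent only with probability $\exp(-n\ln\ln n+O(n))$, which answers the question of [7] in the negative. The asymmetric TSP polytope behaves very differently: its graph has density $\Omega(\ln n/n)$ (Sarangarajan [14]).

**The idea of the proof.** Every tour $X$ with $A\cap B\subseteq X\subseteq A\cup B$ arises from $A$ by exchanging edges along closed trails that alternate between $A$ and $B$. Suppose that all such trails must pass through a bottleneck of $s$ nodes, where small gadgets allow only "all or nothing". About $s^n$ tours $B$ have such a bottleneck, and the gadgets cost a factor $n^{-\Theta(s)}$. The best choice is $s=\Theta(n/\ln n)$, which gives the lower bound.

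For the upper bound, we show that the same trade-off is unavoidable. If there is no second decomposition, then every short alternating cycle outside a small set has an edge whose position can be partly predicted from the rest of the cycle. This lets us destroy all short alternating cycles by deleting nodes, saving a power of $n$ in the count for each deleted node. We then count what remains.

**Organization.** Section 2 contains the definitions and two quoted results. Section 3 proves the lower bound. Section 4 counts configurations without short alternating cycles, Section 5 constructs second decompositions, and Section 6 derives the prediction. Section 7 combines these parts.

## 2 Definitions and Precise Statements

Throughout, $n$ is large, implied constants are absolute, and
$$\kappa:=\lceil\ln^5 n\rceil,\qquad R:=\lfloor n^{1/500}\rfloor,\qquad \gamma:=10^{-4}.$$
The letter $\Lambda$ stands for a quantity bounded by a fixed power of $\ln n$. It may change from one occurrence to the next.

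### 2.1 Gluing Two Tours

For the upper bound, we regard $A$ and $B$ as two separate copies of the cycle on $\mathbb Z_n$, called the two *sides*. A *gluing* is a set $U\subseteq\mathbb Z_n\times\mathbb Z_n$ in which no two elements agree in a coordinate. Its elements are *nodes*, and the node $(i,j)$ has $A$-position $i$ and $B$-position $j$. Two nodes are joined by an $A$-edge if their $A$-positions differ by $1$, and by a $B$-edge if their $B$-positions do.

A gluing with $n$ nodes is a permutation $\pi$. It describes two tours on the same nodes. If we name the nodes by their $A$-positions, every tour $B$ arises in this way.

An *alternating cycle* has $2k\ge2$ distinct nodes and uses $A$-edges and $B$-edges in turn. It is *short* if $k\le\kappa$. The case $k=1$ is an edge common to both tours.

### 2.2 Switches

An *arc* is an edge of one of the sides, together with a direction. A *switch* is a sequence
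$$(a_0,b_0,a_1,b_1,\dots,a_{k-1},b_{k-1}),\qquad 2\le k\le\kappa,$$
where the $a_i$ are arcs of $A$, the $b_i$ are arcs of $B$, and the arcs are pairwise disjoint (they have no common ends). Its nodes are $(\operatorname{head}a_i,\operatorname{tail}b_i)$ and $(\operatorname{tail}a_{i+1},\operatorname{head}b_i)$, with indices modulo $k$. A gluing *contains* the switch if it contains these nodes. So the switches in a gluing are its short alternating cycles with $k\ge2$, with a direction and a first $A$-edge chosen.

To *apply* a switch, delete its arcs from the two sides. Then add the *chords* $\operatorname{head}a_i\to\operatorname{tail}a_{i+1}$ to $A$, and the chords $\operatorname{head}b_i\to\operatorname{tail}b_{i+1}$ to $B$. The result on each side is a 2-regular multigraph. Its cycles are understood as undirected, although we remember the directions of the chords. In a permutation containing the switch, this operation exchanges the edges of the alternating cycle between the two tours.

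A family of switches is *safe* if its arcs are pairwise disjoint and no nonempty subfamily of size at most $\sqrt n$, when applied, leaves a single cycle on each side. A permutation is *rigid* if every family of node-disjoint switches in it is safe.

### 2.3 Restating the Upper Bound

**Theorem 2.** *The number of rigid permutations is at most $e^{O(n)}(n/\ln n)^n$.*

This implies the upper bound in Theorem 1. Indeed, if $\pi$ is not rigid, applying a suitable family gives tours $A',B'$ with $A'+B'=A+B$. We have $A'\ne A$, since no two edges of node-disjoint cycles of length at least 4 are parallel. So this is a second decomposition unless $A'=B$. In that case $|A\setminus B|\le\kappa\sqrt n$, which holds for only $e^{o(n)}$ tours $B$.

### 2.4 Two Quoted Results

**Theorem 3** (Seymour [17], in a weakened form). *Let $k\ge2$. If every fractional packing of directed cycles in a digraph, with vertex capacities $1$, has value at most $k$, then some set of $O(k\ln^2k)$ vertices meets all directed cycles.*

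**Theorem 4** (Lopsided local lemma [5]; see [8, Section 6]). *Let $I$ be a random subset of a finite set, with elements chosen independently. Consider finitely many events $E$, each of the form "$E^+\subseteq I$ and $E^-\cap I=\emptyset$". Say that $E$ and $E'$ conflict if $E^+$ meets $E'^-$ or $E^-$ meets $E'^+$. Suppose that each event has probability at most $1/4$, and that the probabilities of the events conflicting with it sum to at most $1/4$. Then with positive probability none of the events occurs.*

This is the general form of the lemma with weights $x_E=2\,\mathbb P(E)$.

## 3 Constructing Many Neighbors

The four-node gadget below uses a forbidden subtour to enforce an implication, in the spirit of the gadgets in [10].

**Lemma 5.** *Let $h\ge6$ with $h\equiv2\pmod4$, let $q\ge2$, and let $n\ge(h+16)q$. Then $d_n\ge((q-1)!)^h$.*

*Proof.* Take disjoint sets $V_i$, $i\in\mathbb Z_h$, of $q$ nodes each, and fix $z_i\in V_i$. Let $P_i$ be a path from $z_i$ to $z_{i+1}$ that alternates between $V_i$ and $V_{i+1}$ and covers both. There are $((q-1)!)^2$ choices for each $P_i$.

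Let $A$ consist of the paths with odd index and the *diagonals* $z_iz_{i+h/2}$. Let $B$ consist of the paths with even index and the same diagonals. A diagonal leads from the end of $P_i$ to the start of $P_{i+1+h/2}$, and $\gcd(1+h/2,h)=2$. Hence $A$ and $B$ are single cycles.

Put $m=2q-1$. Let $e_1,\dots,e_m$ be the edges of $P_1$ and $f_1,\dots,f_m$ those of $P_2$, with indices modulo $m$. For each of the $2m$ pairs $(e,f)$ of the form $(e_i,f_i)$ or $(e_i,f_{i+1})$, take four new nodes $x,x',y,y'$. Insert them into $e$ consecutively in the order $x,x',y',y$, and into $f$ consecutively in the order $x',x,y,y'$. Then $xx'$ and $yy'$ are common edges, $x'y'\in A\setminus B$, and $xy\in B\setminus A$.

We have used $hq+8m\le n$ nodes. Insert the remaining nodes into one diagonal, in the same order in both tours.

We claim that $A$ and $B$ are the only tours $X$ with $A\cap B\subseteq X\subseteq A\cup B$. These tours are the vertices of a face, so the claim shows that $A$ and $B$ are adjacent.

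Call the edges of $X\triangle A$ *flipped*. At every node, equally many edges of $A\setminus B$ and of $B\setminus A$ are flipped. An edge $e_i=uv$ now corresponds to the path $u,x_1,y_1,x_2,y_2,v$ in $A\triangle B$, whose inner nodes have degree 2 in $A\triangle B$. Either all or none of its edges are flipped, and we call $e_i$ flipped in the first case. The same applies to $f_i$, with the primed nodes.

Summing the degree condition over $V_i$ shows that $P_{i-1}$ and $P_i$ have equally many flipped edges. So this number is the same for all paths.

If $e$ is flipped and $f$ is not, for one of our pairs $(e,f)$, then $X$ contains the 4-cycle $xx'y'y$, which is impossible. Let $E$ and $F$ be the index sets of the flipped $e_i$ and the flipped $f_i$. Then $F\supseteq E\cup(E+1)$ and $|F|=|E|$. Hence $E$ is empty or all of $\mathbb Z_m$, and $X$ is $A$ or $B$.

Finally, $A$ does not depend on the paths with even index, and different choices of these give different tours $B$. ∎

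Take $h=16\ln n+O(1)$ and $q=\lfloor n/(h+16)\rfloor$. Then $hq=n-16q-O(\ln n)$ and $16q\ln q=(1+o(1))n$. Stirling's formula gives
$$d_n\ge\Bigl(\frac{(1-o(1))\,n}{16e^2\ln n}\Bigr)^n .$$
Since $16e^2<120$, the lower bound of Theorem 1 follows.

## 4 Gluings Without Short Alternating Cycles

**Lemma 6.** *Let $0\le s\le n$ and $w_0:=s+\lceil2n/\ln n\rceil$. The number of gluings with $n-s$ nodes and no short alternating cycle is at most $e^{O(n)}w_0^{\,n}\,n^{-s}$.*

*Proof.* Each such gluing extends to a permutation in $s!\ge n^se^{-n}$ ways. It therefore suffices to bound by $e^{O(n)}w_0^{\,n}$ the number of pairs $(\pi,T)$ in which $T$ is a set of $s$ nodes meeting all short alternating cycles of $\pi$. We will orient the edges in several ways, make each orientation acyclic, and use the topological orders to describe $\pi$.

*Step 1: Unfolding.* Split each node $(i,j)$ into two *points*. The *upper* point keeps the $A$-edge to position $i+1$ and the $B$-edge to position $j+1$. The *lower* point keeps the other two edges.

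The result is a disjoint union of cycles on $2n$ points. Along each cycle, $A$-edges alternate with $B$-edges, and upper points with lower points. Its isomorphism type is determined by the cycle lengths, so there are at most $2^n$ types.

Fix a representative of one type, and fix the points belonging to $T$ (at most $4^n$ choices). The permutation is determined, up to $n^2$ choices of origins, by the perfect matching of upper to lower points that restores the nodes. We count these matchings.

Delete a fixed set of at most $2n/\ln n$ edges so that every remaining component, called a *piece*, has at most $2\lceil\ln n\rceil$ points.

*Step 2: Orientations.* For each $j=1,\dots,\lceil2\log_2n\rceil$, give each piece an independent random direction. In orientation $j$, a point has type $A$ if this direction, continued along the original cycle, enters it by its $A$-edge. Otherwise it has type $B$. A node is *$j$-crossing* if its two points have the same type.

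The *level* of a node is $0$ if its points lie in one piece. Otherwise it is the least $j$ for which the node is $j$-crossing.

Fix a matching. A node with points in different pieces is $j$-crossing with probability $1/2$, independently for each $j$. By a union bound and Markov's inequality, with probability at least $1/2$ all levels exist and their sum is at most $8n$. We can therefore fix orientations for which this holds for at least half of the matchings, and count only those. We also fix the level of each point, at the cost of a factor $e^{O(n)}$.

For a set of nodes $T'\supseteq T$, define the digraph $D_j(T')$ as follows. Take the pieces in orientation $j$, delete the points of $T'$, and identify the two points of every remaining $j$-crossing node. Out-degrees are at most 2, and directed walks alternate between the sides.

Call a directed cycle short if it has length at most $2\kappa$. By the assumption on $T$, every short directed cycle contains both points of some node that is not $j$-crossing.

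*Step 3: Removing short directed cycles.* Start with $T'=T$ and proceed in rounds. In a round, take some $j$ for which $D_j(T')$ has $Z>0$ short directed cycles. Call a pair of its vertices *frequent* if at least $Z/(2n)$ of these cycles contain both. There are at most $4\kappa^2n$ frequent pairs. Add to $T'$ every non-$j$-crossing node whose points form a frequent pair.

At most $n\cdot Z/(2n)=Z/2$ of the cycles survive. Initially $Z\le e^\Lambda$, so all short directed cycles are gone after $\Lambda$ rounds. Let $T_1$ be the set of added nodes, and put $s_1=|T_1|$.

Given the matching outside $T\cup T_1$, we recover it on $T_1$ as follows. Specify the points of $T_1$, and for each its round and the index $j$ of that round. There are at most $4^n\Lambda^{s_1}$ choices. Then go through the rounds backwards. The digraph of the current round is known, because the nodes removed later have been recovered and the points removed in this round were not identified in it. So its frequent pairs are known.

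It remains to choose $s_1$ pairs in total from $\Lambda$ lists of length at most $4\kappa^2n$. There are at most $\binom{\Lambda n}{s_1}\le e^n\Lambda^{s_1}$ ways. Hence the matching on $T_1$ costs a factor $e^{O(n)}\Lambda^{s_1}$.

*Step 4: Removing the other directed cycles.* Each $D_j(T\cup T_1)$ has at most $2n$ vertices and no short directed cycle. Its fractional cycle packings therefore have value at most $n/\kappa$. Applying Theorem 3 for each $j$, we find a set $T_2$ of at most $n/\ln n$ further nodes such that every $D_j(T\cup T_1\cup T_2)$ is acyclic. Specify the points of $T_2$, in at most $4^n$ ways.

Put $w=w_0+s_1$. What remains of the pieces contains no cycle, and so consists of at most $2n/\ln n+2|T\cup T_1\cup T_2|\le2w$ paths.

*Step 5: Describing the matching.* An upper point that belongs to $T\cup T_2$, or has level $0$, has at most $w$ possible partners.

For $j\ge1$, list the $n_j$ remaining nodes of level $j$ in a topological order of $D_j(T\cup T_1\cup T_2)$. Cut the list into $\lceil n_j/w\rceil$ consecutive blocks of at most $w$ nodes. We specify the block number of each of their $2n_j$ points.

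If $n_j\le w$, there is nothing to specify. Otherwise there are at most $2n_j/w$ blocks, and the block numbers are nondecreasing along each of the at most $2w$ paths. There are at most $2^{m+b}$ nondecreasing sequences of length $m$ in $\{1,\dots,b\}$. So there are at most $2^{6n_j}$ possibilities for level $j$, and at most $2^{6n}$ for all levels together. Once the blocks are known, each of these upper points has at most $w$ possible partners.

For a given $s_1$, the number of matchings is thus at most $e^{O(n)}\Lambda^{s_1}w^{n-s_1}$. We have $w^n\le w_0^{\,n}e^{ns_1/w_0}\le w_0^{\,n}n^{s_1/2}$ and $w\ge n/\ln n$. So this number is at most $e^{O(n)}w_0^{\,n}$. Summing over $s_1$ completes the proof. ∎

## 5 Finding a Second Decomposition

Applying a switch may well produce subtours. In this section we show that subtours can be avoided if we have many switches and can move one arc on each side of each of them.

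Divide the edges of each side into $R^6$ intervals of nearly equal length, the *coarse windows*. Separately, divide $A$ into $R^{31}$ and $B$ into $R^{90}$ such intervals, the *fine windows*.

The *frame* of a switch is the sequence $(a_1,b_1,\dots,a_{k-1},b_{k-1})$ obtained by omitting $a_0$ and $b_0$. A family of frames is *linear* if the arcs of each frame lie in different coarse windows, and no two frames share more than one coarse window, counting both sides.

A *fan* is a set of $R^{119}$ switches with a common frame such that:

- $a_0$ takes $R^{30}$ values, in different fine windows;
- for each value of $a_0$, the arc $b_0$ takes $R^{89}$ values, in different fine windows;
- all the arcs $a_0$ point the same way along $A$, and all the arcs $b_0$ point the same way along $B$.

A *system* is a sequence of fans whose frames form a linear family. It is *safe* if every choice of one switch from each fan is a safe family.

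**Proposition 7.** *Every safe system has fewer than $R^9$ fans.*

We use the following notation. Let $J$ be a set of frames with pairwise disjoint arcs. Deleting their arcs from $A$ leaves disjoint paths, the *segments*. For each frame, add the chords $\operatorname{head}a_i\to\operatorname{tail}a_{i+1}$ for $1\le i\le k-2$. Add also the chord $\operatorname{head}a_{k-1}\to\operatorname{tail}a_1$, called the *mark* of the frame. The result is a 2-regular multigraph $F_A(J)$. Define $F_B(J)$ in the same way. We write $F(J)$ when the side is understood.

To *insert* a mark $u\to v$ into an arc $x\to y$ is to replace these two edges by $u\to x$ and $y\to v$. Inserting the mark of each frame into an arc $a_0$ has the same effect on $A$ as applying the corresponding switches.

### 5.1 A Mark on Every Cycle

The *ends* of a frame on a given side are the ends of its arcs on that side.

**Lemma 8.** *Let $\mathcal P$ be a linear family of at least $R^7/(16\kappa)$ frames of equal length, with pairwise disjoint arcs. There is $I\subseteq\mathcal P$ with $|I|\ge6$ such that the following holds on each side, for every $D\subseteq I$ with $|D|\le5$.*

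(a) *Deleting from $F(I)$ all marks and all chords of frames in $D$ leaves only paths, which we call threads.*

(b) *The threads that have both ends at frames of $D$, viewed as edges of a multigraph on $D$, form a forest.*

*Proof.* We clean up $\mathcal P$, choose $I$ at random, and apply the local lemma. Put $\ell=\lfloor\sqrt R\rfloor$, $p=\ln^2n/\ell$ and $L=\kappa^3$. In this proof, all windows are coarse.

*Cleaning.* A window is *live* if it contains an arc of a remaining frame. Distances between live windows on one side are measured in their cyclic order. Repeat the following operations as long as possible:

- if a live window is met by fewer than $\ell$ frames, delete these frames;
- if a frame meets two windows at distance at most 10, delete it.

The first operation deletes at most $2R^6\ell$ frames in total. Only $O(R^6)$ pairs of windows are ever at distance at most 10, since each window that ceases to be live creates $O(1)$ such pairs. By linearity, the second operation deletes $O(R^6)$ frames.

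So some frames remain, and we rename their set $\mathcal P$. The frames through a live window use different windows on the other side. Hence each side has at least $\ell$ live windows.

*Traces.* Fix a side, and consider the arcs of all frames in their cyclic order. A *hop* is a path along the side that starts at an end of an arc, leads away from that arc, and stops at the near end of the $j$th next arc, where $1\le j\le\ell$. It *passes over* $j-1$ arcs, and its *weight* is $p(1-p)^{j-1}$. The hops from a given end have total weight at most 1. The two arcs joined by a hop lie in the same live window or in consecutive ones.

A *trace* is a sequence of hops $h_1,\dots,h_r$ in which $h_i$ leads from a frame $t_{i-1}$ to a frame $t_i$. We require that $h_i$ stops and $h_{i+1}$ starts at two different ends of $t_i$. The passage between these ends is a *jump* unless they are joined by an unmarked chord. The trace is *closed* if $t_r=t_0$ and the same requirement holds for the passage from $h_r$ to $h_1$, which then also counts as a passage. The weight of a trace is the product of the weights of its hops.

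Put each frame into $I$ independently with probability $p$. A trace *occurs* if all the $t_i$ are in $I$ and no arc that it passes over belongs to a frame in $I$. We consider three kinds of bad events, on both sides.

1. Among $\ell$ given consecutive arcs, none belongs to a frame in $I$.
2. A given trace with $L$ hops, no jumps, and distinct frames $t_0,\dots,t_L$ occurs.
3. A given closed trace with $r\le5L$ hops, at most 6 jumps, and distinct frames $t_1,\dots,t_r$ occurs.

Discard the events that are impossible. Each remaining event of the second or third kind has probability at most twice the weight of its trace. Indeed, when the trace occurs, its hops are distinct segments, so it passes over no arc twice. The arcs passed over lie in at most $10L$ windows. By linearity, their number exceeds the number of frames owning them by at most $\binom{10L}2$. The claim follows from $(1-p)^{-50L^2}\le2$.

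*The first kind.* Any $\ell$ consecutive arcs lie in at most two windows, so they belong to at least $\ell-1$ frames. These events have total probability at most $2n(1-p)^{\ell-1}=o(1/n)$.

*The second kind.* We use matrices indexed by the ends on one side. Let $\Theta$ be the permutation matrix that sends an end to the far end of the next arc, in the direction leading away from its own arc. Let $Q$ send $\operatorname{tail}a_i$ to $\operatorname{tail}a_{i+1}$ and $\operatorname{head}a_{i+1}$ to $\operatorname{head}a_i$, for $1\le i\le k-2$ in each frame, and let its other entries be zero. Then $\|Q\|\le1$ and $Q^\kappa=0$. Put
$$G=\sum_{j\ge1}p(1-p)^{j-1}\Theta^j .$$
The matrix $GQ$ bounds the weights of a hop followed by an unmarked chord. So the jump-free traces with $L$ hops have total weight at most $n\|(GQ)^{L-1}\|$.

The matrix $G$ is normal. Its eigenvalues are $z=p\zeta/(1-(1-p)\zeta)$ with $|\zeta|=1$, and they satisfy $1-|z|^2=(1-p)|1-z|^2$. Therefore
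$$\|Gg-g\|^2\le2\bigl(\|g\|^2-\|Gg\|^2\bigr)\quad\text{for every vector }g.$$
Let $f_i=(GQ)^if_0$. Since $Q^\kappa=0$, we have $f_\kappa=\sum_{i<\kappa}Q^{\kappa-1-i}(GQf_i-Qf_i)$. By Cauchy–Schwarz,
$$\|f_\kappa\|^2\le2\kappa\sum_{i<\kappa}\bigl(\|f_i\|^2-\|f_{i+1}\|^2\bigr)=2\kappa\bigl(\|f_0\|^2-\|f_\kappa\|^2\bigr).$$
Thus $\|(GQ)^\kappa\|^2\le1-1/(2\kappa+1)$, and $\|(GQ)^{L-1}\|\le e^{-\kappa/5}$. These events also have total probability $o(1/n)$.

*The third kind.* We bound the total weight of these traces through a given frame, which we take as $t_0$.

A passage between the two ends of one arc is a jump, and it preserves the direction of travel. If all passages at $t_1,\dots,t_{r-1}$ were of this form, the trace would move in one direction for at most 7 hops and return to $t_0$. The cleaning excludes this. So there is a last index $m<r$ at which the passage changes arcs.

The frame $t_m$ meets two different windows, one within distance 1 of a window of $t_{m-1}$ and one within distance 7 of a window of $t_0$. By linearity, given $t_0$ and $t_{m-1}$, there are only $\Lambda$ possibilities for $t_m$, and hence for $h_m$. Given $t_{r-1}$, there are also only $\Lambda$ possibilities for $h_r$.

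Choose $r$, $m$, the starting end and the places of the jumps, in $\Lambda$ ways. Then sum over the hops in order. Each jump has at most $2\kappa$ continuations. The hops $h_m$ and $h_r$ each contribute at most $\Lambda p$, and every other hop contributes at most 1. The total weight is at most $\Lambda p^2$.

*The local lemma.* For each frame $t$, the bad events with $t\in E^+$ have total probability at most $\Lambda p^2$. A hop that passes over an arc of $t$ starts at one of at most $4\kappa\ell$ frames. So the bad events with $t\in E^-$ have total probability at most $\Lambda\ell p^2$.

Each bad event has $|E^+|\le\Lambda$ and $|E^-|\le\Lambda\ell$. The events conflicting with it therefore have total probability at most $\Lambda\ell p^2=o(1)$. By Theorem 4, some $I$ avoids all bad events.

*Conclusion.* Every live window meets a frame of $I$, so $|I|\ge\ell/\kappa\ge6$. Every segment of $F(I)$ is a hop.

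Follow $F(I)$ without crossing a mark. If we met the same frame again after one or more segments, a shortest such stretch would give a bad event of the third kind or, if longer than $5L$ hops, of the second kind. So no frame is repeated, and we traverse fewer than $L$ segments. This proves (a).

A cycle in the multigraph of (b), including a loop or two parallel edges, gives a closed trace with at most $5L$ distinct segments and at most 5 jumps. A shortest part of it that starts and ends at the same frame is a closed trace with distinct frames and at most 6 jumps. This is excluded, which proves (b). ∎

### 5.2 Parity

Call $F(J)$ *ready* if every cycle contains a mark and at least one of the following holds:

- the number of marks minus the number of cycles is odd;
- some cycle contains two marks that point in opposite directions along it.

**Lemma 9.** *The set $I$ of Lemma 8 has a nonempty subset $J$ of even size for which both $F_A(J)$ and $F_B(J)$ are ready.*

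*Proof.* Let $|D|\le5$. The graph $F(I\setminus D)$ consists of the threads, the marks of $I\setminus D$, and the restored arcs of $D$. A cycle without a mark would contradict Lemma 8. So every cycle has a mark.

Call $F(I\setminus D)$ *coherent* if its cycles can be oriented so that all marks point forward. This orientation is then unique. A graph that is not coherent is ready. Call a coherent graph *obstructed* if some chord points backward.

*Claim.* Let $D_0\subseteq D$ and $|D|\le5$. If both $F(I\setminus D_0)$ and $F(I\setminus D)$ are coherent, then all chords of frames in $D\setminus D_0$ point forward in $F(I\setminus D_0)$.

Both graphs consist of the threads for $D$ together with a perfect matching of the thread ends. In both, the ends of each frame are matched among themselves. So in each of the two orientations, threads start at exactly half of the ends of any $t\in D$. Consequently, an even number of the ends of $t$ lie on threads where the orientations differ.

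The orientations agree on every thread with an end at a frame outside $D$, since that end is incident with a mark. The threads where they differ thus form a subgraph of the forest in Lemma 8(b) with all degrees even. So they agree on all threads.

Now let $t\in D\setminus D_0$. Its mark points forward in $F(I\setminus D_0)$, so a thread starts at $\operatorname{tail}a_1$. Since $a_1$ is an edge of $F(I\setminus D)$, a thread stops at $\operatorname{head}a_1$. Hence the next chord of $t$ points forward, and a thread starts at $\operatorname{tail}a_2$. Continuing in this way proves the claim.

Start with $J=I$, and remove one frame if necessary to make $|J|$ even. While $F(J)$ is obstructed on some side, remove a frame with a backward chord on that side, and one other frame. By the claim, that side is not coherent at any later stage with at most 5 frames removed. So each side is treated at most once, and we stop after removing at most 5 frames.

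It remains to consider a side on which all chords point forward. Then every segment runs from the tail of an arc to the head of another, so all arcs point the same way along the side. The cycles of $F(J)$ correspond to the cycles of a permutation $\sigma\tau$ of the arcs, where $\sigma$ follows the segments and $\tau$ follows the chords.

Here $\sigma$ is a single cycle. The permutation $\tau$ is a product of $|J|$ cycles of equal length, so it is even. Therefore $\sigma\tau$ has an odd number of cycles. The number of marks is even, so $F(J)$ is ready. ∎

### 5.3 Inserting the Marks

The last step below inserts marks two at a time. This follows Xuong's method for embeddings of maximum genus [19]; see also [4].

**Lemma 10.** *Let $2\le|J|\le R^9$, and let $F(J)$ be ready on one side. Suppose that each $t\in J$ has a set of arcs on that side, its options, such that:*

- *all options point the same way along the side;*
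- *the options of $t$ are disjoint from the arcs of all frames in $J$ and from the options of the other frames;*
- *for any two frames, at least $R^{10}$ fine windows contain an option of each.*

*Then every mark can be inserted into one of its options so that the result is a single cycle.*

*Proof.* At any time, at most $\kappa R^9$ edges of the side have been deleted. So for any two remaining marks $s,t$, there is an intact path $P$ of the side containing two of their common fine windows. Direct $P$ like the options, from $P^-$ to $P^+$, and write the marks as $u_s\to v_s$ and $u_t\to v_t$.

We can insert either mark into $P$ alone, or both in either order. Inserting both replaces $P$ and the two marks by three paths, which pair the six ends as
$$M_1=\{P^-u_s,\;v_su_t,\;v_tP^+\}\qquad\text{or}\qquad M_2=\{P^-u_t,\;v_tu_s,\;v_sP^+\}.$$
Note that two perfect matchings of six objects with no common pair form a single 6-cycle.

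Let $\chi$ be the number of remaining marks minus the number of cycles.

*Step 1: Making $\chi$ odd.* If $\chi$ is even, take marks $s,t$ pointing in opposite directions along a cycle $Z$, and a path $P$ as above.

If $P$ lies on $Z$, insert the mark that points along $Z$ in the same direction as $P$. This reverses a part of $Z$ and leaves it one cycle, which still contains the other mark.

If $P$ lies on another cycle $Z'$, insert both marks. The rest of $Z\cup Z'$ pairs the ends as $\{u_su_t,v_sv_t,P^-P^+\}$, which is disjoint from $M_1$ and $M_2$. So the two cycles merge, and the result contains a mark of $Z'$.

In both cases $\chi$ becomes odd, and every cycle still has a mark.

*Step 2: Merging.* While there are several cycles, take marks $s,t$ on different cycles, and a path $P$. One of the marks is not on the cycle of $P$. Insert it into $P$. This merges two cycles and preserves $\chi$, and the merged cycle keeps a mark from the cycle of $P$. We end with one cycle and an even number of marks.

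*Step 3: Inserting pairs.* Take two remaining marks and a path $P$. The rest of the cycle pairs the six ends by a perfect matching $M$. As there is only one cycle, $M$ contains none of the pairs $P^-P^+$, $u_sv_s$, $u_tv_t$. These are the pairs of opposite corners in the hexagon
$$P^-,\;u_s,\;v_t,\;P^+,\;v_s,\;u_t,$$
whose edges belong alternately to $M_1$ and $M_2$.

If $M$ shared a pair with each of $M_1$ and $M_2$, these would be opposite edges of the hexagon. The third pair of $M$ would then join opposite corners, which is impossible. So one of the two orders of insertion leaves a single cycle. Repeat until no marks remain. ∎

### 5.4 Proof of Proposition 7

Suppose that a safe system has $R^9$ fans. Keep $d\ge R^9/(4\kappa)$ of them that agree in $k$ and in the directions of $a_0$ and $b_0$.

Given a list of $N$ sets of fine windows, call a window *bad* if it lies in two sets of the list that have fewer than $R^{10}$ windows in common. At most $N^2R^{10}$ windows are bad. The sets through any other window pairwise share at least $R^{10}$ windows.

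For each fan $t$ and each value $a$ of $a_0$ in it, take the set of $R^{89}$ fine windows containing the corresponding values of $b_0$. There are $dR^{30}\le R^{39}$ such sets, so at most $R^{88}$ windows are bad. By averaging over the $R^{90}$ windows, some window that is not bad lies in at least $dR^{29}/2$ of the sets. Keep only the corresponding pairs $(t,a)$.

Next, for each fan $t$, take the set of fine windows containing its remaining values $a$. Now at most $R^{28}$ windows are bad. Some window that is not bad therefore lies in at least
$$\frac{dR^{29}/2-dR^{28}}{R^{31}}\;\ge\;\frac{d}{4R^2}\;\ge\;\frac{R^7}{16\kappa}$$
of these sets. Let $\mathcal P$ be the family of frames of the corresponding fans.

The safety of the system gives all the disjointness conditions of Lemmas 8 and 10. Take $J\subseteq\mathcal P$ from Lemmas 8 and 9. Apply Lemma 10 on side $A$, with the remaining values $a$ as options. Then apply it on side $B$, with the values of $b_0$ that belong to the chosen arcs $a$.

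We obtain a nonempty family of at most $R^9\le\sqrt n$ switches, from different fans, whose application leaves a single cycle on each side. This contradicts safety. ∎

## 6 Predicting Edges in Rigid Permutations

A *predictor* assigns, to each switch with one arc left blank, a list of at most $n^{1-10\gamma}$ arcs. It *predicts* a switch at one of its arcs if that arc is on the list obtained by leaving it blank.

The next proof follows the fingerprint scheme of the container method [3, 16]. The idea of measuring progress by counting shattered configurations, here safe systems, is taken from Alon, Hanneke, Holzman and Moran [1].

**Lemma 11.** *There is a collection of $e^{o(n)}$ predictors with the following property. For every rigid $\pi$, one of them predicts every switch of $\pi$ that avoids a suitable set of at most $\sqrt n$ nodes.*

*Proof.* Let $\Phi$ be a safe family. Call a system *$\Phi$-safe* if $\Phi$, together with any choice of one switch from each fan, is safe. Give a system of $r$ fans the weight $5^r$. Let $N(\Phi)$ be the total weight of the $\Phi$-safe systems, including the empty one. There are at most $e^\Lambda$ switches, so Proposition 7 gives
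$$1\le N(\Phi)\le\exp(\Lambda R^{128}).$$
Let $X(\Phi)$ be the set of switches $x$, disjoint from $\Phi$, for which $\Phi\cup\{x\}$ is safe and
$$N(\Phi\cup\{x\})\ge\bigl(1-\tfrac14R^{-119}\bigr)N(\Phi).$$

Given a rigid $\pi$, start with $\Phi=\emptyset$. While $\pi$ contains a switch that is node-disjoint from $\Phi$ and not in $X(\Phi)$, add it to $\Phi$. By rigidity, $\Phi$ stays safe. Each step decreases $N(\Phi)$ by the stated factor, so there are at most $R^{248}$ steps.

The final $\Phi$ has at most $\sqrt n$ nodes, and there are $e^{o(n)}$ possibilities for it. Every switch of $\pi$ avoiding its nodes lies in $X(\Phi)$. It suffices to construct, from $\Phi$ alone, a predictor for all of $X(\Phi)$.

Draw a $\Phi$-safe system at random, with probability proportional to its weight. It *uses* a pair of coarse windows if one of its frames meets both. It uses at most $2\kappa^2R^9$ pairs. Call a pair *popular* if it is used with probability at least $1/(4\kappa^2)$. There are at most $8\kappa^4R^9\le R^{10}/2$ popular pairs. Call a frame *generic* if its arcs lie in different coarse windows, no two of which form a popular pair.

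We claim that $X(\Phi)$ contains no fan with a generic frame. Suppose that $\Sigma$ is such a fan. With probability at least $3/4$, the random system is $(\Phi\cup\{x\})$-safe for all $R^{119}$ switches $x\in\Sigma$. With probability at least $1/2$, it uses no pair of windows of the frame of $\Sigma$. When both happen, appending $\Sigma$ gives a $\Phi$-safe system. The systems obtained in this way are distinct and have total weight at least $\frac54N(\Phi)$, a contradiction.

We now define the lists. Call a coarse window *heavy* if it lies in more than $R^5$ popular pairs. At most $R^5$ windows are heavy. If the blank arc belongs to the frame, list all arcs in the following windows:

- the heavy windows;
- the windows of the other arcs of the frame;
- the windows that form a popular pair with a non-heavy window of another arc of the frame.

This list has $O(\kappa n/R)$ arcs. These lists predict every switch whose frame is not generic.

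Now fix a generic frame. Call an arc $a_0$ *poor* for a direction along $B$ if the arcs $b_0$ of that direction that complete it to a member of $X(\Phi)$ lie in fewer than $R^{89}$ fine windows.

If $b_0$ is blank, list these completing arcs, for each direction for which $a_0$ is poor. If $a_0$ is blank, list the arcs that fail to be poor for some direction. By the claim, for each of the four choices of the two directions, the latter lie in fewer than $R^{30}$ fine windows. Both lists thus have $O(n/R)$ arcs, and together they predict every member of $X(\Phi)$ with this frame.

Leave all other lists empty. Since $\kappa n/R=o(n^{1-10\gamma})$, we have a predictor. ∎

**Lemma 12.** *To every rigid permutation $\pi$ one can assign a gluing $U(\pi)\subseteq\pi$ without short alternating cycles, in such a way that each gluing with $n-s$ nodes is assigned to at most $e^{O(n)}n^{(1-\gamma)s}$ permutations.*

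*Proof.* We delete nodes in steps, and bound the number of ways to undo each step.

First delete the node with $A$-position $0$, and every node $(i,\pi(i))$ with $\pi(i)=\pi(i-1)\pm1$. This destroys all alternating cycles of length 2. The deleted nodes can be restored in increasing order of $i$, in at most $n3^n$ ways.

Next, take the predictor from Lemma 11 and delete the exceptional nodes. The predictor and these nodes can be specified in $e^{o(n)}$ ways.

Let $U$ be the current gluing and $Z$ its number of switches. Initially $Z\le n4^{\kappa+1}$. We continue as long as $Z>0$.

*Single deletions.* If some node lies on at least $Zn^{\gamma-1}$ switches, delete it. This happens at most $\Lambda n^{1-\gamma}$ times in the entire process. Each such step can be undone in at most $n^2$ ways, so together they contribute a factor $e^{o(n)}$.

*Batch deletions.* Otherwise, assign each switch of $U$ to a directed edge of $U$ at which it is predicted. There are at most $4n$ directed edges, and each receives at most $Zn^{\gamma-1}$ switches. Call a directed edge *rich* if it receives at least $Z/(8n)$. The rich edges receive at least $Z/2$ switches in total, so there are at least $n^{1-\gamma}/2$ of them.

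Select each rich edge independently with probability $1/(64\kappa)$. A switch shares a node with at most $16\kappa$ directed edges. By Markov's inequality, for a selected edge there is probability at least $1/2$ that at least half of its switches avoid the nodes of all other selected edges.

Hence there is a set $S$ of exactly $M:=\lceil n^{1-2\gamma}\rceil$ rich edges, each with at least $Z/(16n)$ assigned switches that avoid the nodes of the other edges of $S$. In particular, the edges of $S$ are node-disjoint. Delete their $2M$ nodes, and call the result $U'$.

We bound the number of possibilities for $S$, given $U'$ and the predictor. For $B$-positions $j,j'$, consider the switches with one blank $A$-arc in which the blank leads from the node with $B$-position $j$ to the node with $B$-position $j'$, and all other nodes lie in $U'$. Their set $W(j,j')$ is determined by $U'$.

Suppose that $e\in S$ is an $A$-edge whose tail and head have $B$-positions $j$ and $j'$. Filling in the arc of $e$ turns the members of $W(j,j')$ into distinct switches of $U$ through $e$. So $|W(j,j')|\le Zn^{\gamma-1}$. On the other hand, the arc of $e$ is on the lists of at least $Z/(16n)$ members of $W(j,j')$. This is a fraction of at least $n^{-\gamma}/16$ of the members, and at most $16n^{1-9\gamma}$ arcs can be on so many of the lists.

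The same argument applies to $B$-edges. So $S$ lies in a known set of at most $32n^{3-9\gamma}$ candidates. The number of possibilities is at most
$$\Bigl(\frac{32e\,n^{3-9\gamma}}{M}\Bigr)^{M}\le n^{(1-\gamma)2M},$$
which is a factor $n^{1-\gamma}$ for each deleted node.

Let $U(\pi)$ be the gluing reached when $Z=0$. The sequence recording which steps were single and which were batch deletions has at most $2^{n+1}$ possibilities. Multiplying the bounds proves the lemma. ∎

## 7 Proof of Theorem 2

By Lemmas 6 and 12, the number of rigid permutations is at most
$$e^{O(n)}\sum_{s=0}^n\Bigl(s+\frac{3n}{\ln n}\Bigr)^n n^{-\gamma s}.$$
Write $s=xn/\ln n$. The corresponding summand equals
$$\Bigl(\frac n{\ln n}\Bigr)^n\bigl((x+3)e^{-\gamma x}\bigr)^n .$$
The function $(x+3)e^{-\gamma x}$ is bounded for $x\ge0$, so the sum is at most $e^{O(n)}(n/\ln n)^n$. This proves Theorem 2. Together with Sections 2.3 and 3, it proves Theorem 1. ∎

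## 8 Open Questions

Does $d_n^{1/n}\ln n/n$ converge, and if so, to what? We have not tried to optimize either constant in Theorem 1.

Theorem 1 shows that Rao's condition determines the number of neighbors up to a factor $e^{O(n)}$. Is $u_n/d_n=e^{o(n)}$, or does the condition leave exponentially more candidates than there are neighbors?
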